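\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\newcommand{\TN}{\mathrm{TN}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\title{Fixed-order critical exponents and spectral preservers of total nonnegativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
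\maketitle

\begin{abstract}
For an oscillatory matrix $A$ of order $n$ and $1\le p<n$, every minor
of order $p$ of the ordinary power $A^t$ is positive when
$t>\max(p,n-p)-1$, and this threshold is exact. This proves a conjecture
of Xie and refines Xie's threshold $n-2$ for all orders together.
A prescribed minor has a sufficient threshold that depends on its index
sets but not on $n$. It is exact when one of the sets is initial, and it
applies to $A^\alpha e^{\psi(A)}$ with $\psi$ operator monotone.
We also determine all positive functions $f$ for which $f(A)$ is totally
nonnegative for every totally positive $A$ of a fixed order $n$: the
tables of divided differences of $f(x)$ and $1/f(1/x)$ on $n$ nodes must
be totally nonnegative. For $f\in C^{n-1}$ it is enough to test these
two functions on Jordan blocks.
\end{abstract}

\section{Introduction}

Let $\TN_n$ be the set of real $n\times n$ matrices with no negative
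minor, and let $\TP_n$ be the set of those whose minors are all
positive. Their members are called totally nonnegative (TN) and totally
positive (TP). The set $\Osc_n$ of oscillatory matrices consists of the
members of $\TN_n$ having a TP positive integer power. An oscillatory
matrix has simple positive spectrum, so diagonalization defines $f(A)$
for every function $f$ on $(0,\infty)$. In particular it defines the
ordinary power $A^t$ for real $t$.

Johnson and Walch \cite{JW} showed that $A^t$ is TP for all
$A\in\TP_n$ once $t$ exceeds a constant depending on $n$, and that the
constant is at least $n-2$. Xie \cite[Theorem~2.1]{Xie} proved that it
equals $n-2$, even for oscillatory $A$. The same paper introduces the
corresponding threshold $g_{n,p}$ for the minors of one order $p$ on TP
inputs, and proves
\[
 \max(p,n-p)-1\le g_{n,p}\le n-3\qquad(2\le p\le n-2).
\]
The lower bound is shown there to be attained for
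$p\in\{1,2,n-2,n-1\}$. It is also shown to suffice for the minors whose
row or column set consists of the first or last $p$ indices
\cite[Corollary~2.9 and Theorem~10.1]{Xie}. Conjecture~1 of \cite{Xie}
asserts equality for all $p$. For integer powers of oscillatory matrices
the matching sharp bound $\max(p,n-p)$ is known \cite{XieProfile}.

A broader problem is to describe all functions that preserve total
nonnegativity in a fixed order. For positive semidefinite matrices with
nonnegative entries, Micchelli and Willoughby \cite{MW} answered the
analogous question in terms of divided differences. For TN matrices,
Xie found the preservers $x^{n-2}e^{\psi(x)}$ with $\psi$ operator
monotone, and obtained growth and strictness properties of all positive
analytic preservers \cite[Theorems~2.3 and~2.10, Proposition~11.1]{Xie}.
Those results do not characterize the class.

We prove the conjecture, for oscillatory inputs, and characterize the
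positive preservers in every fixed order. Both results come from one
reduction. Xie represented the coordinates of the eigenvectors of a TP
matrix by rational functions of the eigenvalue with negative poles. We
read this representation as a set of orthogonality relations on the
negative axis. A fixed-point argument then replaces the rational
functions by polynomials, at the cost of multiplying $f$ by the
exponential of an operator-monotone function. For polynomials, such a
factor can only increase the relevant determinants.

\section{Notation and the main results}

We put $a:b=\{a,\ldots,b\}$ and denote by $M[I,J]$ the submatrix with
rows $I=\{i_1<\cdots<i_p\}$ and columns $J=\{j_1<\cdots<j_p\}$. The
relation $I\le J$ means that $i_s\le j_s$ for all $s$. The upper shift
of order $n$ is $N$. If $f\in C^{n-1}(0,\infty)$, Hermite interpolation
defines $f(A)$ for every $A$ of order $n$ with positive spectrum, in
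particular for nonsingular TN matrices, and $f(A)$ is continuous in $A$.

\subsection{Minors of a fixed order}

\begin{theorem}\label{main}
Let $1\le p<n$ and $\gamma=\max(p,n-p)-1$. If $A\in\Osc_n$ and
$t>\gamma$, then every minor of $A^t$ of order $p$ is positive. For each
$t\le\gamma$ this fails for some $A\in\Osc_n$.
\end{theorem}

Thus $g_{n,p}=\max(p,n-p)-1$. The maximum over $p$ is Xie's threshold
$n-2$. In the middle order of an even dimension $n\ge6$, the previous
bound $n-3$ is lowered to $n/2-1$.

\begin{corollary}\label{sets}
With $p$ and $\gamma$ as above, the minors of order $p$ of $A^t$ are
nonnegative for all nonsingular $A\in\TN_n$ if and only if
$t\in\mathbb Z_{\ge0}\cup[\gamma,\infty)$. They are positive for all
$A\in\TP_n$ if and only if, in addition, $t\ne0$.
\end{corollary}

\subsection{Prescribed minors and spectral multipliers}

For $I=\{i_1<\cdots<i_p\}$ put
\[
 \kappa(I)=\max\bigl(i_p-p,\ \#\{s:i_s>s\}\bigr).
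\]
This is the larger of the width and the height of the partition
$(i_p-p,\ldots,i_1-1)$. It is at most $\max(p,n-p)$.

\begin{theorem}\label{single}
Let $I,J\subseteq1:n$ have size $p$, and let
$k=\max(\kappa(I),\kappa(J))$. Let $\Phi(x)=x^\alpha e^{\psi(x)}$, where
$\alpha\ge k-1$ and $\psi$ is real and operator monotone on
$(0,\infty)$. Then $\det\Phi(A)[I,J]\ge0$ for every nonsingular
$A\in\TN_n$. The inequality is strict for $A\in\Osc_n$, provided that
$\alpha>k-1$ or $\psi$ is nonconstant.

If $I=1:p$, $J\ne I$ and $k-2<t<k-1$, then $\det A^t[I,J]<0$ for some
$A\in\TP_n$.
\end{theorem}

For TP inputs with $I=1:p$ and $J$ an interval, this is
\cite[Theorem~8.1 and Corollary~8.5]{Xie}.

\subsection{All positive preservers in a fixed order}

For $x=(x_1,\ldots,x_n)$ let $B(x)=\diag(x_1,\ldots,x_n)+N$. By Opitz's
formula \cite{deBoor}, $f(B(x))$ is the upper triangular table whose
$(i,j)$ entry is the divided difference $[f]_{x_i,\ldots,x_j}$. For a
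positive function $f$ put $f^\#(x)=1/f(1/x)$.

\begin{theorem}\label{preservers}
Let $n\ge2$, and let $f:(0,\infty)\to(0,\infty)$ be any function. The
following are equivalent.
\begin{enumerate}
\item[(i)] $f(A)$ is TN for every $A\in\TP_n$.
\item[(ii)] $f(B(x))$ and $f^\#(B(x))$ are TN whenever
$0<x_1<\cdots<x_n$.
\end{enumerate}
If $f\in C^{n-1}$, they are also equivalent to each of the following.
\begin{enumerate}
\item[(iii)] $f(xI_n+N)$ and $f^\#(xI_n+N)$ are TN for every $x>0$.
\item[(iv)] $f(A)$ is TN for every nonsingular $A\in\TN_n$.
\end{enumerate}
Suppose that \textup{(ii)} holds and that $f$ is not $cx^k$ with
$k\in\{0,\ldots,n-3\}$. Then $f(A)e^{\psi(A)}$ is TP for every
$A\in\Osc_n$ and every nonconstant real operator-monotone $\psi$.
\end{theorem}

Condition (iii) is a finite list of differential inequalities for $f$.
The case $f=x^{n-2}$ of the last assertion gives the total positivity
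statements of \cite[Theorems~2.1 and~2.3]{Xie}.

\subsection{Standard facts}

We use the following facts; see \cite{FJ,Pinkus} where no other source
is given.
\begin{enumerate}
\item[(F1)] TP matrices are dense in $\TN_n$, and the product of a TP
matrix and a nonsingular TN matrix is TP. In the factorization $LDU$ of
a nonsingular TN matrix, with $L,U$ unit triangular and $D$ diagonal,
all factors are TN \cite{Cryer}.

\item[(F2)] A nonsingular $M\in\TN_n$ is TP if the minors
$\det M[1:p,n-p+1:n]$ and $\det M[n-p+1:n,1:p]$ are nonzero for
$1\le p<n$ \cite[Theorem~3.1.10]{FJ}.

\item[(F3)] An oscillatory matrix can be written
$X\diag(\lambda_1,\ldots,\lambda_n)X^{-1}$ with
$0<\lambda_1<\cdots<\lambda_n$ and $X_{1s}=1$ for all $s$. Then
$\det X[1:j,K]>0$ and $\det X^{-1}[K,1:j]>0$ whenever $|K|=j$. Apply
\cite{DK}, or \cite[(2.4) and Lemma~3.2]{Xie}, to a TP power.

\item[(F4)] If $M$ is a rectangular TP matrix and $z\ne0$, then
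$s^+(Mz)\le s^-(z)$. Here $s^-$ counts sign changes with zeros deleted,
and $s^+$ is the largest count obtainable by assigning signs to zeros.

\item[(F5)] Put $\iota(M)=SM^{-1}S$ with $S=\diag(1,-1,1,\ldots)$. Then
$f^\#(\iota(A))=\iota(f(A))$, and Jacobi's identity reads
$\det\iota(M)[I,J]=\det M[J^c,I^c]/\det M$. So $\iota$ preserves the TP,
the oscillatory and the nonsingular TN matrices.

\item[(F6)] If $A\in\Osc_n$, $f>0$ and $\psi$ is strictly increasing,
then $f(A)e^{\tau\psi(A)}$ is TP for large $\tau$. Indeed, after positive
scaling its $p$th compound converges to the Perron projection of the
$p$th compound of a TP power of $A$.
\end{enumerate}

For $0\le\theta\le1$ put $\ell_\theta(x)=\theta x+1-\theta$ and
$y_\theta(x)=(x-1)/\ell_\theta(x)$. Each $y_\theta$ is strictly
increasing on $(0,\infty)$. By L\"owner's theorem \cite{Hansen}, the
real operator-monotone functions on $(0,\infty)$ are the functions
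\begin{equation}\label{pick}
 \psi(x)=\psi(1)+\int_{[0,1]}y_\theta(x)\dd\mu(\theta)
\end{equation}
with $\mu$ a finite nonnegative measure. Since
$-y_\theta(1/x)=y_{1-\theta}(x)$, this class is closed under
$\psi(x)\mapsto-\psi(1/x)$. It contains
\begin{equation}\label{logratio}
 \log(\ell_\eta/\ell_\xi)=\int_\xi^\eta y_\theta\dd\theta
 \qquad(0\le\xi\le\eta\le1),
\end{equation}
and hence $\log\ell_\theta$, $\log(x/\ell_\theta)$ and $\log x$.

Sections~\ref{rectsec} and~\ref{zerosec} contain the lemmas on minors
and on zeros. Section~\ref{polysec} treats polynomial systems, and
Section~\ref{fixsec} passes from them to eigenvectors. The theorems are
deduced in Sections~\ref{expsec} and~\ref{pressec}.

\section{Rectangle minors of connection matrices}\label{rectsec}

For an upper triangular matrix $T$, the \emph{rectangle minors of type}
$(p,r)$ are
\[
 T_{a,p,r}=\det T[a+1:a+p,\ a+r+1:a+r+p],\qquad a\ge0 .
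\]
If $T$ has unit diagonal, they equal $1$ when $p=0$ or $r=0$. A
\emph{window} is a principal submatrix on consecutive indices. The first
lemma is a variant of Fekete's criterion; compare \cite{GMP}.

\begin{lemma}\label{fekete}
Let $T$ be unit upper triangular of order $p+r$. Suppose that
$T_{0,p,r}\ge0$ and that all other rectangle minors of the types $(i,j)$
with $i\le p$, $j\le r$ are positive. Then every minor $\det T[I,J]$ of
order $p$ with $I\le J$, other than $T_{0,p,r}$, is positive.
\end{lemma}

\begin{proof}
This is immediate if $p\le1$ or $r=0$. Otherwise use induction on
$p+r$. It gives the following statement.
\begin{quote}
$(*)$ If $i\le p$, $j\le r$ and $(i,j)\ne(p,r)$, then in any window of
order $i+j$ the minors of order $i$ with $I\le J$ are positive.
\end{quote}
Put $J_0=r+1:r+p$, and fix $I$ with $\det T[I,J_0]\ge0$. We show, by
descending induction on $j_1$, that $\det T[I,J]>0$ for $I\le J\ne J_0$.

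If $J$ is an interval, apply $(*)$ in the window $1:p+r-1$. If
$j_s<i_{s+1}$ for some $s$, the minor is the product of a minor of order
$s$ in the window $1:s+r$ and one of order $p-s$ in the window
$s+1:p+r$, and $(*)$ applies again.

In the remaining case $i_{s+1}\le j_s$ for all $s$, and there is
$g\notin J$ with $j_1<g<j_p$. Put $K=J\setminus\{j_1,j_p\}$,
$[u,v]=\det T[I,K\cup\{u,v\}]$ and
$[u]=\det T[I\setminus\{i_1\},K\cup\{u\}]$. The three-term Pl\"ucker
relation is
\[
 [j_1,j_p]\,[g]=[j_1,g]\,[j_p]+[g,j_p]\,[j_1].
\]
Because $i_{s+1}\le j_s$, in each of these minors the row set is
componentwise at most the column set. The minors $[j_1],[g],[j_p]$ lie in
the window $2:p+r$, and $[j_1,g]$ lies in $1:p+r-1$. All four are
positive by $(*)$. The minor $[g,j_p]$ has a larger first column index
than $J$, so it is nonnegative. Hence $[j_1,j_p]>0$.

This proves the lemma for $I=1:p$. Reflection in the antidiagonal
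preserves the hypotheses, so it follows that $\det T[I,J_0]>0$ for every
$I\ne1:p$. The argument therefore applies to all $I$.
\end{proof}

Fix $n$ real nodes. For functions on the nodes let $\ip\phi\chi$ be the
sum of the values of $\phi\chi$. A basis $(\phi_1,\ldots,\phi_n)$ is a
\emph{positive system} if $\det[\phi_i(x_s)]_{i,s=1}^j>0$ for every $j$
and all nodes $x_1<\cdots<x_j$. An example is $(wy^{i-1})_i$ with $w>0$
and $y$ strictly increasing. A \emph{test system} is a basis that is a
limit of positive systems. By (F1), the indicator functions of the
nodes, in increasing order, form a test system.

Fix a test system $(v_j)$. For a positive system $(\phi_i)$, the leading
principal minors of $[\ip{\phi_i}{v_j}]$ are positive by Cauchy--Binet.
So there is a unique \emph{reduced basis} with
\[
 \hat\phi_i\in\spn(\phi_1,\ldots,\phi_i),\qquad
 \ip{\hat\phi_i}{v_j}=\delta_{ij}\quad(j\le i),
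\]
and $\phi_i$ has a positive coefficient in $\hat\phi_i$. A function is
orthogonal to $v_1,\ldots,v_k$ exactly when its first $k$ coordinates in
this basis vanish. For a second positive system $(\chi_i)$, define the
\emph{connection matrix} $T$ from $(\phi_i)$ to $(\chi_i)$ by
$\hat\chi_i=\sum_jT_{ij}\hat\phi_j$. It is unit upper triangular.

\begin{lemma}\label{connection}
Let $a\ge0$, $p,r\ge1$ and $d=a+p+r\le n$. Put
$V=\spn(\phi_1,\ldots,\phi_{a+r})$ and
$W=\spn(\chi_1,\ldots,\chi_{a+p})$.
\begin{enumerate}
\item[(a)] The minor $T_{a,p,r}$ depends on the two positive systems only
through $V$ and $W$. We denote it by $R_a(V,W)$.
\item[(b)] If $\chi_{i+1}=y\chi_i$ for all $i$, the derivative of
$R_a(V,e^{\varepsilon y}W)$ at $\varepsilon=0$ is a positive multiple of
\begin{equation}\label{near}
 \det T[(a+1:a+p-1)\cup\{a+p+1\},\ a+r+1:d].
\end{equation}
\item[(c)] Suppose that $T_{a,p-1,r}\ne0$. Then the solutions of
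\begin{equation}\label{pade}
 \phi\in V,\qquad \chi\in W,\qquad \phi\perp v_1,\ldots,v_a,\qquad
 \chi-\phi\perp v_1,\ldots,v_{d-1}
\end{equation}
are the multiples of the pair
\begin{equation}\label{solution}
 \phi=\sum_{j=a+1}^{a+r}\det T[I,\{j\}\cup J]\,\hat\phi_j,\qquad
 \chi=\sum_{i\in I}(-1)^{i-a-1}\det T[I\setminus\{i\},J]\,\hat\chi_i,
\end{equation}
where $I=a+1:a+p$ and $J=a+r+1:d-1$. For this pair,
$\ip{\chi-\phi}{v_d}=\pm R_a(V,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma_j=v_j$ for $j\le a$. For $a<j\le a+p$ let $\gamma_j$ be the
unique element of $v_{j+r}+\spn(v_1,\ldots,v_{a+r})$ orthogonal to $V$.
We claim that
\begin{equation}\label{ratio}
 T_{a,p,r}=\frac{\det[\ip{\chi_i}{\gamma_j}]_{i,j=1}^{a+p}}
                {\det[\ip{\chi_i}{v_j}]_{i,j=1}^{a+p}} .
\end{equation}
The quotient does not depend on the basis of $W$, so we may use
$(\hat\chi_i)$. The denominator is then $1$, and the numerator reduces
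to the indices $i,j>a$. The basis $(\phi_j^*)$ dual to $(\hat\phi_j)$
satisfies $\phi_j^*\in v_j+\spn(v_1,\ldots,v_{j-1})$. Thus
$\phi^*_{a+r+1},\ldots,\phi^*_d$ arise from
$\gamma_{a+1},\ldots,\gamma_{a+p}$ by a unit triangular change of basis.
As $T_{ij}=\ip{\hat\chi_i}{\phi_j^*}$, this proves \eqref{ratio} and (a).

For (b), put $k=a+p$. When each factor of
$\chi_1\wedge\cdots\wedge\chi_k$ is multiplied by $e^{\varepsilon y}$,
the derivative at zero is
$\chi_1\wedge\cdots\wedge\chi_{k-1}\wedge\chi_{k+1}$. This equals
$\hat\chi_1\wedge\cdots\wedge\hat\chi_{k-1}\wedge
(c_1\hat\chi_{k+1}+c_2\hat\chi_k)$ with $c_1>0$. The term with $c_2$
only rescales both determinants in \eqref{ratio}. The term with $c_1$
contributes $c_1$ times \eqref{near} to the numerator and zero to the
denominator.

The conditions \eqref{pade} say that $\chi=\sum_{i\in I}z_i\hat\chi_i$
with $zT[I,J]=0$, and that $\phi$ is the sum of the first $a+r$ terms in
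the expansion of $\chi$ in $(\hat\phi_j)$. Since $T[I,J]$ has rank $p-1$,
Cramer's rule and Laplace expansion give \eqref{solution}. Finally,
$\ip{\chi-\phi}{v_d}$ is the coefficient of $\hat\phi_d$ in $\chi$,
which is $(-1)^{p-1}T_{a,p,r}$.
\end{proof}

\section{Zeros of orthogonal polynomials}\label{zerosec}

Let $(c_j)$ be a test system on nodes $s_1<\cdots<s_M$, and let $w>0$ on
the nodes. For $0\le l\le M$ there is a unique monic polynomial
$g_{l,w}$ of degree $l$ with $wg_{l,w}\perp c_1,\ldots,c_l$, because
$\det[\ip{wx^{i-1}}{c_j}]_{i,j=1}^l>0$. It depends continuously on $w$
and $(c_j)$. Part (a) below is a discrete form of a theorem of Kershaw
\cite{Kershaw}. Part (b) extends Markov's comparison theorem
\cite[Section~6.12]{Szego}, which concerns $c_j=x^{j-1}$.

\begin{lemma}\label{markov}
All zeros of $g_{l,w}$ lie in $[s_1,s_M]$.
\begin{enumerate}
\item[(a)] The zeros of $g_{l,w}$ and $g_{l+1,w}$ interlace weakly.
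\item[(b)] If $\tilde w/w$ is nondecreasing, then the $i$th zero of
$g_{l,\tilde w}$ is at least the $i$th zero of $g_{l,w}$, for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity we may assume that $(c_j)$ is a positive system. A nonzero
function orthogonal to $c_1,\ldots,c_l$ then has at least $l$ sign
changes on the nodes. Otherwise it is an alternating sum of $j\le l$
nonzero nonnegative functions with successive supports, whose pairings
with $c_1,\ldots,c_j$ have positive determinant by Cauchy--Binet. Hence
$g_{l,w}$ has $l$ simple zeros in $(s_1,s_M)$ if $l<M$. The zeros of
$g_{M,w}$ are the nodes.

For real $t$, the polynomial $g_{l+1,w}+tg_{l,w}$ has at least $l$ real
zeros, so all its zeros are real. Thus $g_{l,w}/g_{l+1,w}$ takes no real
value in the upper half-plane. Its residues therefore have one sign,
which gives (a).

For (b), let $0<l<M$ and $g=g_{l,w}=\prod_i(x-\xi_i)$. On the nodes, a
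nondecreasing function is a constant plus a nonnegative combination of
the indicators $\mathbf 1_\sigma$ of intervals $(\sigma,\infty)$. So it
suffices to prove, for every $w$, that all $\dot\xi_i\ge0$, where the
dot is the derivative at $\tau=0$ for the weight
$we^{\tau\mathbf 1_\sigma}$. We may take $\sigma\in(s_1,s_M)$ to be
neither a node nor a zero of $g$. Put
\[
 h_t=\dot g+tg,\qquad
 \rho=\frac{\dot g}{g}=\sum_i\frac{\dot\xi_i}{\xi_i-x},
\]
and assume that $\rho\ne0$. Call $t$ generic if no $h_{t+j}$,
$j\in\mathbb Z$, vanishes at $s_1$, $\sigma$ or $s_M$. This excludes
only countably many $t$. Let $n_-(t)$ and $n_+(t)$ count the zeros of
$h_t$ in $(s_1,\sigma)$ and $(\sigma,s_M)$, with multiplicity.

Differentiating the orthogonality relations gives
$w(\dot g+(t+\mathbf 1_\sigma)g)\perp c_1,\ldots,c_l$. The function in
parentheses equals $h_t$ to the left of $\sigma$ and $h_{t+1}$ to the
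right. Counting its sign changes, for generic $t$, yields
\begin{equation}\label{count}
 l\le n_-(t)+n_+(t+1)+\epsilon(t),
\end{equation}
where $\epsilon(t)=1$ if $\rho(\sigma)<-t<\rho(\sigma)+1$ and
$\epsilon(t)=0$ otherwise. Consequently
\[
 0\le l-n_-(t)-n_+(t)\le n_+(t+1)-n_+(t)+\epsilon(t).
\]
Sum this over $t+\mathbb Z$. For large $|t|$, the number $n_+(t)$ is the
number of zeros of $g$ in $(\sigma,s_M)$. So the right sides add up to
at most $1$. Thus $h_t$ has at least $l-1$ real zeros, and all its zeros
are real. Since $\rho$ is an open map and generic $t$ are dense, $\rho$
takes no real value in the upper half-plane. Hence the nonzero
$\dot\xi_i$ have a common sign.

Suppose that this sign is negative. Then $\rho$ decreases between its
poles, and $\rho(s_1)<0<\rho(s_M)$. If $(\alpha,\beta)$ is one of our two
intervals, the number of zeros of $h_t$ in it exceeds the number of
zeros of $g$ by
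$\mathbf 1_{\{\rho(\alpha)>-t\}}-\mathbf 1_{\{\rho(\beta)>-t\}}$. The
interval $(\rho(s_1),\rho(s_M)+1)$ has length greater than $1$, so it
contains a point $-t$ with $t$ generic and $\epsilon(t)=0$. For this $t$
we get $n_-(t)+n_+(t+1)=l-1$, contrary to \eqref{count}.
\end{proof}

\section{Polynomial systems and admissible multipliers}\label{polysec}

In this section we fix $n$ positive nodes and a test system $(v_j)$ on
them. The letters $w$ and $f$ denote positive functions on the nodes,
and $\cP_k$ is the space of polynomials of degree less than $k$. Let
$T[w,f]$ be the connection matrix from $(wx^{i-1})_i$ to
$(wfx^{i-1})_i$.

\begin{definition}
Let $p,r\ge1$. The function $f$ is \emph{$(p,r)$-admissible} if, for
every $w$ and all $1\le i\le p$, $1\le j\le r$, the rectangle minors of
type $(i,j)$ of $T[w,fx^{j-r}]$ are positive.
\end{definition}

If $f$ is $(p,r)$-admissible, then $fx^{j-r}$ is $(i,j)$-admissible for
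$i\le p$ and $j\le r$. Positive constant factors do not affect
admissibility.

\begin{lemma}\label{seed}
Suppose that, for every $w$ and $1\le j\le r$, the windows of
$T[w,fx^{j-r}]$ of order at most $p+j$ are TN. Then $f$ is a limit of
$(p,r)$-admissible functions. In particular this holds for $f=x^{r-1}$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, the matrix $T[w,1+\varepsilon x]$ is bidiagonal
with positive superdiagonal. Indeed, for $i<n$ the function $\hat\chi_i$
is $w$ times a polynomial of degree $i$ with positive leading
coefficient, and so is $\hat\phi_{i+1}$. Also
$T[w,f_1f_2]=T[wf_1,f_2]\,T[w,f_1]$. So replacing $f$ by
$f(1+\varepsilon x)^n$ multiplies each of the given windows on the left
by $n$ such bidiagonal matrices. In the Cauchy--Binet expansion of a
rectangle minor of type $(i,j)$ all terms are nonnegative. The term that
shifts the index set by one at each of the first $j$ factors, and then
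keeps it fixed, is positive. For $f=x^{r-1}$, the matrices
$T[w,x^{j-1}]$ are products of matrices $T[\,\cdot\,,x]$, which are
bidiagonal and TN for the same reason.
\end{proof}

A space of polynomials lies in many positive systems, and we will use
one for each $\theta\in[0,1]$. Given $w,f$ and $a,p,r$ with
$d=a+p+r\le n$, let $T^\theta$ be the connection matrix from $(\phi_i)$
to $(\chi_i)$, where
\[
 \phi_i=w\ell_\theta^{a+r-1}y_\theta^{i-1},\qquad
 \chi_i=wf\ell_\theta^{a+p-1}y_\theta^{i-1}.
\]
The first $i$ members of these systems span $w\ell_\theta^{a+r-i}\cP_i$
and $wf\ell_\theta^{a+p-i}\cP_i$. By Lemma~\ref{connection}(a), the
minor $T^\theta_{a,p,r}=R_a(w\cP_{a+r},wf\cP_{a+p})$ does not depend on
$\theta$. More generally,
\begin{equation}\label{shift}
 T^\theta_{b,i,j}
 =T\bigl[w\ell_\theta^{a+r-b-j},\
   fx^{j-r}\,\ell_\theta^{p-i}(x/\ell_\theta)^{r-j}\bigr]_{b,i,j}.
\end{equation}
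For $i\le p$ and $j\le r$, the factor
$\ell_\theta^{p-i}(x/\ell_\theta)^{r-j}$ has an operator-monotone
logarithm by \eqref{logratio}.

\begin{proposition}\label{closure}
Let $f>0$ be $(p,r)$-admissible or a limit of $(p,r)$-admissible
functions, and let $\psi$ be a nonconstant real operator-monotone
function. Then $fe^\psi$ is $(p,r)$-admissible.
\end{proposition}

\begin{proof}
We use induction on $p+r$. The conditions of the types
$(i,j)\ne(p,r)$ follow from the induction hypothesis for $fx^{j-r}$;
there are none when $p=r=1$. It remains to show, for fixed $w$ and $a$,
that $R(1)>0$, where
\[
 R(\tau)=R_a(w\cP_{a+r},wfe^{\tau\psi}\cP_{a+p}).
\]
Let $\tau>0$, and form $T^\theta$ with $fe^{\tau\psi}$ in place of $f$.
By \eqref{shift} and the induction hypothesis, its rectangle minors of
the types $(i,j)\ne(p,r)$ with $i\le p$, $j\le r$ are positive.

Suppose that $R(\tau)\ge0$. Lemma~\ref{fekete}, applied to the window
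$a+1:d$, shows that the minor \eqref{near} of $T^\theta$ is positive.
Regard $R$ as a smooth function of the $n$ values of the logarithm of
the multiplier. By Lemma~\ref{connection}(b), its derivative in the
direction $y_\theta$ is positive for every $\theta$. Its derivative in a
constant direction is zero. The derivative is linear in the direction,
so \eqref{pick} gives
\begin{equation}\label{growth}
 R'(\tau)>0\quad\text{whenever }\tau>0\text{ and }R(\tau)\ge0.
\end{equation}
If $f$ is admissible, then $R(0)>0$, and \eqref{growth} keeps $R$
positive. For a limit of admissible functions it follows that
$R(\tau)\ge0$ for all $\tau\ge0$. Then \eqref{growth} gives $R(1)>0$.
\end{proof}

The next lemma describes the solution of \eqref{pade} on the negative
axis, away from the nodes.

\begin{lemma}\label{negative}
Let $p\le r$ and $d=a+p+r\le n$, and let $f$ be nondecreasing and
$(p,r)$-admissible. For $V=w\cP_{a+r}$ and $W=wf\cP_{a+p}$, problem
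\eqref{pade} has a solution $(wP,wfQ)$ with the following properties.
\begin{enumerate}
\item[(a)] The polynomials $P\in\cP_{a+r}$ and $Q\in\cP_{a+p}$ depend
continuously on $w$ and $f$, and $\ip{wfQ-wP}{v_d}\ne0$.
\item[(b)] They have no zeros in $(-\infty,0]$, and $|Q/P|$ is
nondecreasing there.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the solution \eqref{solution} for $T^0=T[w,f]$. It satisfies (a).

For (b), fix $z\le0$ and put $\theta=1/(1-z)$, so that $\ell=\ell_\theta$
vanishes at $z$. By \eqref{shift} and Proposition~\ref{closure}, the
rectangle minors of $T^\theta$ of all types $(i,j)$ with $i\le p$,
$j\le r$ are positive. Apply Lemma~\ref{fekete} to the window $a+1:d-1$,
with the parameters $(p,r-1)$ and $(p-1,r)$. It shows that all minors of
$T^\theta$ occurring in \eqref{solution} are positive.

Put $m=a+r$ and $k=a+p$. For $j\le m$ and $i\le k$, the reduced
functions $\hat\phi_j$ and $\hat\chi_i$ are positive multiples of
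$w\ell^{m-j}\pi_j$ and $wf\ell^{k-i}\tilde\pi_i$, where
\[
 \pi_j=g_{j-1,\,w\ell^{m-j}},\qquad
 \tilde\pi_i=g_{i-1,\,wf\ell^{k-i}}
\]
are the polynomials of Section~\ref{zerosec} for the test system
$(v_j)$. The solution of \eqref{pade} is unique up to a scalar. So, up
to a common nonzero factor,
\[
 P=\sum_{j=a+1}^m\beta_j\ell^{m-j}\pi_j,\qquad
 Q=\sum_{i=a+1}^k(-1)^{i-a-1}\tilde\beta_i\ell^{k-i}\tilde\pi_i,
 \qquad \beta_j,\tilde\beta_i>0 .
\]
These are identities of polynomials, since all degrees are less than
$n$. The zeros of $\pi_j$ and $\tilde\pi_j$ are positive, so both have
the sign $(-1)^{j-1}$ at $z$. Thus $P(z)Q(z)\ne0$, and
\[
 \Bigl(\log\Bigl|\frac P{\pi_m}\Bigr|\Bigr)'(z)
 =\frac{\theta\beta_{m-1}\pi_{m-1}(z)}{\beta_m\pi_m(z)}\le0,\qquad
 \Bigl(\log\Bigl|\frac Q{\tilde\pi_k}\Bigr|\Bigr)'(z)
 =-\frac{\theta\tilde\beta_{k-1}\tilde\pi_{k-1}(z)}
        {\tilde\beta_k\tilde\pi_k(z)}\ge0 .
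\]
The first quotient is read as zero if $r=1$, and the second if $p=1$.

Let $\zeta_i$ and $\tilde\zeta_i$ be the zeros of $\pi_m=g_{m-1,w}$ and
$\tilde\pi_k=g_{k-1,wf}$ in increasing order. Since $k\le m$ and $f$ is
nondecreasing, Lemma~\ref{markov} gives $0<\zeta_i\le\tilde\zeta_i$ for
$i<k$. Therefore
\[
 \Bigl(\log\Bigl|\frac{\tilde\pi_k}{\pi_m}\Bigr|\Bigr)'(z)
 =\sum_{i<m}\frac1{\zeta_i-z}-\sum_{i<k}\frac1{\tilde\zeta_i-z}\ge0 .
\]
The three inequalities give $(\log|Q/P|)'(z)\ge0$.
\end{proof}

\section{Eigenvector systems and a fixed point}\label{fixsec}

For $A\in\Osc_n$, take the eigenvalues as nodes and put
$u_i(\lambda_s)=X_{is}$, with $X$ as in (F3). Then $(u_i)$ is a positive
system. We write $V_j(A)=\spn(u_1,\ldots,u_j)$. For every $f$,
\begin{equation}\label{action}
 fu_i=\sum_jf(A)_{ij}u_j .
\end{equation}
The partial fraction expansion \eqref{poles} below is due to Xie
\cite[Lemmas~3.1--3.2 and (4.3)]{Xie}. We rederive it and turn it into
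orthogonality relations.

\begin{lemma}\label{quasi}
Let $A\in\TP_n$, $n\ge3$. There are a polynomial $E$ of degree $n-2$
with simple negative zeros, and a positive system $(c_i)$ on these
zeros, with the following property. If $1\le j<n$, $H\in\cP_{n-1}$ and
$H\perp c_1,\ldots,c_{n-1-j}$, then the restriction of $H/E$ to the
spectrum of $A$ belongs to $V_j(A)$.
\end{lemma}

\begin{proof}
For $1<i<n$ and $1\le j<n$ put $b_i=a_{in}/a_{1n}$ and
$G_{ij}=b_ia_{1j}-a_{ij}$. Write $G=[q\mid C]$, where $q$ is the first
column. Row and column operations give
\[
 \det G[I,J]=\frac{\det A[\{1\}\cup I,J\cup\{n\}]}{a_{1n}},\qquad
 \det\bigl[b[I]\mid G[I,J']\bigr]=\frac{\det A[I,J'\cup\{n\}]}{a_{1n}}
\]
for $|J|=|I|$ and $|J'|=|I|-1$. So $[q\mid C]$ and $[b\mid C]$ are TP.
Subtracting $b_i$ times the first eigenvector equation from the $i$th
gives $(xI_{n-2}+C)(u_2,\ldots,u_{n-1})^T=xb-q$ at every eigenvalue $x$
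of $A$.

Write $C=Y\diag(\mu_1,\ldots,\mu_{n-2})Y^{-1}$ as in (F3), and let
$\eta_k$ be the $k$th row of $Y^{-1}$. Its first entry is positive, and
$\eta_k[b\mid C]=(\eta_kb,\mu_k\eta_k)$. So (F4) forces $\eta_kb>0$.
Likewise $\eta_kq>0$. Hence $\omega_k=\eta_k(q+Cb)>0$, and on the
spectrum of $A$
\begin{equation}\label{poles}
 u_{i+1}(x)=b_{i+1}-\sum_{k=1}^{n-2}\frac{\omega_kY_{ik}}{x+\mu_k}
 \qquad(1\le i\le n-2).
\end{equation}
Put $E=\prod_k(x+\mu_k)$. Comparing residues, we find that on the
spectrum
\[
 \frac HE=\text{constant}-\sum_{i=1}^{n-2}\beta_iu_{i+1},\qquad
 \beta_i=\sum_k\frac{H(-\mu_k)\,(Y^{-1})_{ki}}{\omega_kE'(-\mu_k)}.
\]
This belongs to $V_j(A)$ if $\beta_j=\cdots=\beta_{n-2}=0$. So define
$c_i(-\mu_k)=\pm(Y^{-1})_{k,n-1-i}/(\omega_kE'(-\mu_k))$, with a sign
depending only on $i$. By Jacobi's identity and (F3), the minor of
$Y^{-1}$ on the rows $K$ and the last $|K|$ columns is nonzero. Its sign
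is $\prod_{k\in K}(-1)^k$, up to a factor depending only on $|K|$. The
signs of $E'(-\mu_k)$ alternate as well. Thus the signs of
$c_1,c_2,\ldots$ can be chosen in turn to make $(c_i)$ a positive
system.
\end{proof}

The proof of the next proposition uses a map defined by orthogonality
with varying weights. Fixed points of such maps are a known tool in the
asymptotic theory of Nikishin systems \cite{Aptekarev,GL}. The point
here is that our map preserves an ordering between two sets of zeros.

\begin{proposition}\label{transfer}
Let $A\in\Osc_n$, and fix any test system on its spectrum. Let
$1\le p\le r$ and $d=a+p+r\le n$. If $f$ is nondecreasing and
$(p,r)$-admissible, then
\[
 R_a\bigl(V_{a+r}(A),fV_{a+p}(A)\bigr)\ne0 .
\]
\end{proposition}

\begin{proof}
For $n=2$ we have $V_1(A)=\cP_1$, and there is nothing to prove. Let
$n\ge3$, and let $T$ be the connection matrix from $(u_i)$ to $(fu_i)$.
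By induction on $p$ we may assume that $T_{a,p-1,r}\ne0$. By
Lemma~\ref{connection}(c), it is then enough to find one solution of
\eqref{pade}, for $V=V_{a+r}(A)$ and $W=fV_{a+p}(A)$, with
$\ip{\chi-\phi}{v_d}\ne0$.

Put $l=n-1-a-r$ and $l'=n-1-a-p$, so that $0\le l\le l'\le n-2$. Let
$\mathcal K$ be the compact convex set of pairs of sequences
\[
 1\ge\xi_1\ge\cdots\ge\xi_l\ge0,\qquad
 1\ge\eta_1\ge\cdots\ge\eta_{l'}\ge0,\qquad
 \xi_i\le\eta_i\quad(i\le l).
\]
We denote a point of $\mathcal K$ by the pair of polynomials
$g=\prod_i\ell_{\xi_i}$ and $h=\prod_i\ell_{\eta_i}$. By
\eqref{logratio}, $\log(h/g)$ is operator monotone. Hence $fh/g$ is
nondecreasing, and it is $(p,r)$-admissible by
Proposition~\ref{closure}. The zero $1-1/\theta$ of $\ell_\theta$
increases with $\theta>0$. So, for positive parameters,
$\xi_i\le\eta_i$ says that the $i$th largest zero of $h$ is at least
that of $g$.

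Choose TP matrices $A_\nu\to A$. Let $E_\nu$ and $(c_i^\nu)$ be given by
Lemma~\ref{quasi} for $A_\nu$, scaled so that $E_\nu(1)=1$. Let
$\mathcal K_\nu\subseteq\mathcal K$ be the set on which every factor
$\ell_{\xi_i}$, $\ell_{\eta_i}$ has a zero in the convex hull of the
zeros of $E_\nu$. It is nonempty, compact and convex.

For $(g,h)\in\mathcal K_\nu$, apply Lemma~\ref{negative} on the spectrum
of $A$, with weight $g/E_\nu$ and multiplier $fh/g$. Let $P,Q$ be the
resulting polynomials. On the zeros of $E_\nu$, with the test system
$(c_i^\nu)$, form
\[
 g^*=g_{l,|P|},\qquad h^*=g_{l',|Q|},
\]
and rescale them to take the value $1$ at $x=1$. The function $|Q/P|$ is
nondecreasing on the negative axis. By Lemma~\ref{markov}, the $i$th
largest zero of $h^*$ is at least that of $g_{l,|Q|}$, and this is at
least that of $g^*$. So $(g,h)\mapsto(g^*,h^*)$ maps $\mathcal K_\nu$
continuously into itself. By Brouwer's theorem it has a fixed point
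$(g_\nu,h_\nu)$, with associated polynomials $P_\nu,Q_\nu$.

The polynomials $P_\nu$ and $Q_\nu$ have constant sign on the negative
axis. Therefore $g_\nu P_\nu$ is orthogonal to
$c_1^\nu,\ldots,c_l^\nu$, and $h_\nu Q_\nu$ is orthogonal to
$c_1^\nu,\ldots,c_{l'}^\nu$. Both products lie in $\cP_{n-1}$.
Lemma~\ref{quasi} gives, on the spectrum of $A_\nu$,
\begin{equation}\label{member}
 g_\nu P_\nu/E_\nu\in V_{a+r}(A_\nu),\qquad
 h_\nu Q_\nu/E_\nu\in V_{a+p}(A_\nu).
\end{equation}

Each $E_\nu$ is a product of $n-2$ factors $\ell_\theta$. Pass to a
subsequence on which $E_\nu\to E$ and $(g_\nu,h_\nu)\to(g,h)\in\mathcal K$.
The limits are positive on $(0,\infty)$. By Lemma~\ref{negative}(a),
$P_\nu$ and $Q_\nu$ converge to the polynomials $P,Q$ belonging to the
weight $g/E$ and the multiplier $fh/g$. Thus
\[
 \phi=gP/E,\qquad \chi=fhQ/E
\]
satisfy the orthogonality conditions in \eqref{pade}, and
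$\ip{\chi-\phi}{v_d}\ne0$. The spectrum of $A$ is simple, so the
eigenvalues and normalized eigenvectors of $A_\nu$ converge to those of
$A$. Passing to the limit in \eqref{member} gives $\phi\in V_{a+r}(A)$
and $\chi\in fV_{a+p}(A)$.
\end{proof}

\section{Critical exponents}\label{expsec}

\begin{proof}[Proof of Theorem~\ref{single}]
The weak inequality follows from the strict one by (F1) and continuity
in $A$ and $\alpha$. So let $A\in\Osc_n$. Absorbing a multiple of
$\log x$ into $\psi$, we may assume that $\Phi=x^{k-1}e^\psi$ with $\psi$
nonconstant.

By (F3), $v_j(\lambda_s)=(X^{-1})_{sj}$ defines a test system, and
$\ip{fu_i}{v_j}=f(A)_{ij}$. Hence, for every $f>0$, the leading
principal minors of $f(A)$ are positive. So $f(A)=LDU$ with $L,U$ unit
triangular and $D$ positive diagonal. The system $(u_i)$ is its own
reduced basis. By \eqref{action}, the reduced basis of $(fu_i)$ is
$(\sum_jU_{ij}u_j)_i$. Thus $U$ is the connection matrix from $(u_i)$ to
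$(fu_i)$.

Now write $\Phi(A)=LDU$. We claim that
\begin{equation}\label{key}
 U_{a,i,j}>0\qquad(1\le i,j\le k,\quad 0\le a\le n-i-j).
\end{equation}
First let $i\le j$. For every $\tau\ge0$, the function $\Phi x^\tau$ is
$x^{j-1}$ times the exponential of a nonconstant operator-monotone
function. It is nondecreasing, and it is $(i,j)$-admissible by
Lemma~\ref{seed} and Proposition~\ref{closure}. By
Proposition~\ref{transfer}, the rectangle minors of type $(i,j)$ of the
upper factor of $\Phi(A)A^\tau$ never vanish. They are nonnegative for
large $\tau$, by (F6) and (F1). By continuity they are positive at
$\tau=0$.

For $i>j$, let $M^*$ denote the reflection of $\iota(M)$ in the
antidiagonal. The map $M\mapsto M^*$ is multiplicative. It preserves the
oscillatory, the unit lower triangular, the diagonal and the unit upper
triangular matrices. We have $\Phi^\#(A^*)=L^*D^*U^*$, and
$\Phi^\#(x)=x^{k-1}e^{-\psi(1/x)}$ has the same form as $\Phi$. Jacobi's
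identity in the window $a+1:a+i+j$ gives
$U_{a,i,j}=U^*_{n-a-i-j,\,j,\,i}$, which is positive by the first case.
This proves \eqref{key}.

Put $i=\#\{s:j_s>s\}$ and $j=j_p-p$; both are at most $k$. If $K\le J$,
then $K$ and $J$ both contain $1:p-i$. So $\det U[K,J]$ equals a minor
of order $i$ in the window $p-i+1:p+j$. It is positive by \eqref{key}
and Lemma~\ref{fekete}. If $K\not\le J$, it is zero. Applying the same
argument to $A^T$ shows that $\det L[I,K]$ is positive for $K\le I$ and
zero otherwise. Hence all terms of
\[
 \det\Phi(A)[I,J]=\sum_{|K|=p}\det L[I,K]\,\det D[K,K]\,\det U[K,J]
\]
are nonnegative, and the term $K=1:p$ is positive.

For sharpness, let $\Delta$ be the Young diagram of
$(j_p-p,\ldots,j_1-1)$, and let $h_{st}$ be its hook lengths. The
Jacobi--Trudi identities and the hook-content formula
\cite[Chapter~I, Section~3]{Macdonald} give, for real $z$,
\begin{equation}\label{hook}
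\begin{aligned}
 \det(I_n+N)^z[1:p,J]&=\prod_{(s,t)\in\Delta}\frac{z+s-t}{h_{st}},\\
 \det(I_n-N)^{-z}[1:p,J]&=\prod_{(s,t)\in\Delta}\frac{z+t-s}{h_{st}} .
\end{aligned}
\end{equation}
Let $k-2<z<k-1$. If $\Delta$ has width $k$, exactly one factor of the
first product is negative. If it has height $k$, the same holds for the
second product. Both $I_n+N$ and $(I_n-N)^{-1}=\iota(I_n+N)$ are
nonsingular TN, and the negative minor persists for nearby TP matrices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{sets}]
Since $\kappa(I)\le\gamma+1$ for every $I$ of size $p$,
Theorem~\ref{single} covers all $t>\gamma$. Cauchy--Binet covers the
integer exponents in the corollary.

Every value $1,\ldots,\gamma+1$ occurs as $\kappa(J)$, for a diagram
with one row or one column. So the last part of Theorem~\ref{single}
gives a negative minor of order $p$, on a TP input, for each noninteger
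$0<t<\gamma$. For $t<0$, use \eqref{hook} with a diagram of one cell and
approximate by TP matrices. At $t=0$ the power is the identity.

Finally, let $t$ be an integer with $0\le t\le\gamma$, and let $A$ be an
oscillatory tridiagonal matrix. If $p\le n-p$, the first row of
$A^t[1:p,n-p+1:n]$ is zero. If $p>n-p$, then $A^t$ has a zero minor of
order $n-p$ for this reason. By (F5), $\iota(A)^t$ then has one of order
$p$.
\end{proof}

\section{Preservers and tables of divided differences}\label{pressec}

Let $\mathcal T_k$ be the class of positive functions on $(0,\infty)$
whose tables of divided differences on any $k$ increasing positive nodes
are TN. Then $\mathcal T_k\subseteq\mathcal T_{k-1}$. Members of
$\mathcal T_2$ are nondecreasing, and members of $\mathcal T_3$ are also
convex. The idea of controlling $f$ at zero through $f^\#$ at infinity
comes from \cite[Proposition~11.1]{Xie}.

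\begin{lemma}\label{divide}
Let $f,f^\#\in\mathcal T_n$, and suppose that $f$ is not $cx^k$ with
$k\in\{0,\ldots,n-3\}$. Then $f/x^j$ and $f^\#/x^j$ belong to
$\mathcal T_{n-j}$ for $0\le j\le n-2$.
\end{lemma}

\begin{proof}
We have $(f/x)^\#=f^\#/x$. By symmetry and induction, it suffices to
show that $f/x\in\mathcal T_{n-1}$ when $n\ge3$ and $f$ is nonconstant.
In that case $f^\#$ is nondecreasing, convex and nonconstant, so it
tends to infinity. Thus $f(0+)=0$, and we put $f(0)=0$. Letting
$x_1\to0$ shows that $f(B)$ is TN for $B=B(0,x_2,\ldots,x_n)$.

Let $h$ be a polynomial that agrees with $f/x$ at $x_2,\ldots,x_n$. Then
$f(B)=Bh(B)$. The first column of $B$ is zero, so
\[
 f(B)[1:n-1,2:n]=B[1:n-1,2:n]\;h\bigl(B(x_2,\ldots,x_n)\bigr).
\]
The first factor on the right is unit lower triangular. The second is
the table of $f/x$, which is upper triangular and nonsingular. It is TN
by (F1) and the uniqueness of triangular factorizations.
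\end{proof}

\begin{proof}[Proof of Theorem~\ref{preservers}]
Assume (i), and fix $0<x_1<\cdots<x_n$. For $\varepsilon>0$ the matrix
$e^{\varepsilon(N+N^T)}$ is TP \cite{Schwarz}. Hence so is
$e^{\varepsilon(N+N^T)}B(x')$ for $x'$ near $x$. At $\varepsilon=0$ its
eigenvalues are the entries of $x'$. By the implicit function theorem we
can choose $x'(\varepsilon)\to x$ so that its spectrum is exactly
$\{x_1,\ldots,x_n\}$. On this fixed set $f$ agrees with a polynomial, so
$f(B(x))$ is a limit of TN matrices. By (F5), $f^\#$ also satisfies (i).
This proves (ii).

Assume (ii). The monomials $cx^k$ with $k\in\mathbb Z_{\ge0}$ satisfy
(i). So suppose that $f$ is as in Lemma~\ref{divide}. Let $A\in\Osc_n$,
let $\psi$ be nonconstant and operator monotone, and put
$f_\tau=fe^{\tau\psi}$. We show that $f_\tau(A)$ is TP for all $\tau>0$.
This is the last assertion of the theorem, and it gives (i) as
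$\tau\to0$.

Use the indicator functions of the eigenvalues as the test system. The
reduced basis of $(wx^{i-1})$ then consists of positive multiples of the
functions $w\prod_{s<i}(x-\lambda_s)$. By Newton's interpolation
formula, $T[w,g]$ is the table $g(B(\lambda))$ up to positive diagonal
factors on both sides, for every $g>0$.

Let $p+r=n$ with $1\le p\le r$. Lemma~\ref{divide} gives
$fx^{j-r}\in\mathcal T_{p+j}$ for $1\le j\le r$. By Lemma~\ref{seed} and
Proposition~\ref{closure}, the nondecreasing function $f_\tau$ is
$(p,r)$-admissible for $\tau>0$. Proposition~\ref{transfer} gives
$R_0(V_r(A),f_\tau V_p(A))\ne0$. Since $p+r=n$, this says that $V_r(A)$
and $f_\tau V_p(A)$ intersect trivially. By \eqref{action}, that is
equivalent to
\[
 \det f_\tau(A)[1:p,r+1:n]\ne0 .
\]
For $p>r$ the same conclusion follows from (F5), by applying this
argument to $\iota(A)$, $f^\#$ and $-\psi(1/x)$. Transposition handles
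the lower corner minors.

We finish by the continuity argument used in \cite[Section~5]{Xie}. The
set of $\tau>0$ for which $f_\tau(A)$ is TP is open. It is nonempty by
(F6), and it is closed in $(0,\infty)$ by (F2). So it is all of
$(0,\infty)$.

Now let $f\in C^{n-1}$. Then (i) implies (iv) by (F1), and (iv) implies
(iii) by (F5). Assume (iii), and put $g=f(1+\varepsilon x)^n$ with
$\varepsilon>0$. As in Lemma~\ref{seed}, Cauchy--Binet makes all
rectangle minors of $g(xI_n+N)$ positive. Newton's formula gives
\[
 \det g\bigl(B(x_1,\ldots,x_{p+r})\bigr)[1:p,r+1:r+p]
 =\frac{\det\bigl[1,x_s,\ldots,x_s^{r-1},
        g(x_s),\ldots,x_s^{p-1}g(x_s)\bigr]_{s=1}^{p+r}}
       {\prod_{s<s'}(x_{s'}-x_s)} .
\]
When all nodes coincide, the right side becomes a positive multiple of
the Wronskian of $1,\ldots,x^{r-1},g,\ldots,x^{p-1}g$. So, for
$p+r\le n$, all initial Wronskians of this sequence are positive on
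$(0,\infty)$. By P\'olya's theorem \cite[Chapter~XI, Section~1]{KS}, a
sequence with this property has positive determinant at all increasing
nodes. Thus every rectangle minor of every table $g(B(x))$ is positive.
After scaling the diagonal to $1$, Lemma~\ref{fekete} shows that the
table is TN. Letting $\varepsilon\to0$ gives $f\in\mathcal T_n$. The same
argument applies to $f^\#$, which proves (ii).
\end{proof}

\begin{example}
Let $t>n-2$. By \eqref{hook} and diagonal scaling, all rectangle minors
of $(xI_n+N)^t$ are positive. Fix a compact interval in $(0,\infty)$,
and let $f=x^t+\varphi$, where $\varphi$ is supported in that interval
and is sufficiently small in $C^{n-1}$. The rectangle minors of
$f(xI_n+N)$ and $f^\#(xI_n+N)$ remain positive. By Lemma~\ref{fekete}
and Theorem~\ref{preservers}, $f$ preserves the nonsingular matrices in
$\TN_n$. If $\varphi\ne0$, then $f$ is not analytic, and so it is not of
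the form $x^\alpha e^{\psi}$ with $\psi$ operator monotone.
\end{example}

\section*{Concluding remarks}

Theorem~\ref{main} gives the exact threshold for each order of minors.
Theorem~\ref{single}, with transposition and reversal of the indices,
gives the exact threshold for each nonprincipal minor that has an
initial or terminal index set. For other minors its bound need not be
attained. For instance, the diagonal entries of $A^t$ are positive for
all real $t$ \cite[Lemma~7.1]{Xie}. We have not determined the exact
threshold of an arbitrary prescribed minor. In
Theorem~\ref{preservers} we assume, as in Theorem~2.10 of \cite{Xie},
that $f$ is positive; functions with zeros are not treated.

\end{document}
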